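\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ub}{\overline{u}}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\opS}{\mathbf{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of a $\dbar$-integration formula]
{A short proof of the $\dbar$-integration formula\\
for weighted homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ruppenthal and Zeron found explicit operators which solve the equation
$\omega=\dbar\lambda$ on the regular part of a weighted homogeneous
variety, for bounded $\dbar$-closed $(0,q)$-forms $\omega$ with compact
support. We give a short proof of their theorem. Pairing the dilates of
$\omega$ with a test form produces a smooth function of one complex
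variable, and the theorem is the Cauchy--Pompeiu formula for this
function. The same argument provides $L^p$-bounded solution operators
on cones for $1\leq p\leq\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Integral formulae are among the most direct tools for solving the
$\dbar$-equation with estimates. On a singular variety they tend to be
elaborate: the Koppelman formulae of Andersson and Samuelsson \cite{AS}
rest on residue theory, and their mapping properties require a separate
analysis, such as the one by L\"ark\"ang and Ruppenthal \cite{LR} for
certain cones.

Weighted homogeneous varieties admit a much more elementary formula, in
which one integrates along the orbits of the dilations. It was
discovered by Ruppenthal and Zeron, first for $(0,1)$-forms \cite{RZ1}
and then for forms of every degree \cite{RZ2}. A related integration
along the fibres of a line bundle appears in \cite[\S4]{Ru}. The purpose
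of this note is to give a simpler proof of the main theorem of
\cite{RZ2}, in its full generality.

\begin{definition}\label{whs}
Given integers $\beta_1,\dots,\beta_n\geq1$, write
$$m_u(z)\,=\,u^\beta*z\,:=\,(u^{\beta_1}z_1,\dots,u^{\beta_n}z_n)
\qquad(u\in\cc,\ z\in\cc^n).$$
We call $\Sigma\subset\cc^n$ \textbf{weighted homogeneous} with respect
to $\beta$ if it is the common zero set of finitely many polynomials
$Q_k$ such that $Q_k\circ m_u=u^{d_k}Q_k$ for all $u$, with integers
$d_k\geq1$. We call $\Sigma$ a \textbf{cone} if all $\beta_j=1$.
\end{definition}

Throughout, $M$ denotes the regular part of $\Sigma\setminus\{0\}$.
Norms of forms and volumes refer to the metric induced by $\cc^n$, and
$\Sigma\setminus M$ counts as a null set. We write $(0,q)$-forms as
$\omega=\sum_Jf_J\,d\overline{z_J}$, with increasing multi-indices $J$
of length $q$ and Borel functions $f_J$ on $\Sigma$. Conditions on the
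size and the support of $\omega$ are imposed on these coefficients. This
is no restriction: extending a form on $M$ by orthogonal projection onto
the tangent spaces gives coefficients with $|f_J|\leq C|\omega|$. The
operator $\dbar$ is taken in the sense of distributions.

\begin{theorem}[\textbf{Main}; Ruppenthal--Zeron]\label{main}
Let $\Sigma\subset\cc^n$ be weighted homogeneous with respect to
$\beta$, and let $q\geq1$ and $\sigma\geq-q$ be integers. For an
essentially bounded $(0,q)$-form $\omega=\sum_Jf_J\,d\overline{z_J}$
with compact support in $\Sigma$, put
\begin{gather}
\label{S}\opS^\sigma_q\omega(z):=\sum_{|J|=q}\frac{\aleph_J}{2\pi i}
\int_{u\in\cc}f_J(u^\beta*z)\,
\frac{u^\sigma\,\ub^{\,\beta_J}\,du\wedge d\ub}{\ub\,(u-1)},\\
\nonumber\aleph_J:=\sum_{j\in J,\;K=J\setminus\{j\}}
\sign(j,K)\,\beta_j\,\overline{z_j}\,d\overline{z_K},
\qquad\beta_J:=\sum_{j\in J}\beta_j,
\end{gather}
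where $\sign(j,K)$ is the sign of the permutation taking $(j,K)$ to $J$.
At the origin, where every $\aleph_J$ vanishes, the value is taken to
be $0$.
\begin{enumerate}
\item[(a)] The form $\opS^\sigma_q\omega$ is well defined. The integrals
converge absolutely for almost every $z$, and for every
$z\in\Sigma\setminus\{0\}$ if the $f_J$ are bounded. The resulting form
lies in $L^\infty_{loc}$ on $M$.
\item[(b)] If $\dbar\omega=0$ on $M$, then
$\omega=\dbar\opS^\sigma_q\omega$ on $M$.
\end{enumerate}
\end{theorem}

This is Theorem~2 of \cite{RZ2}.\footnote{We quote \cite{RZ2} from its
arXiv version, which prints $d\ub\wedge du$ in \eqref{S}. With the usual
orientation of $\cc$ the correct order is $du\wedge d\ub$, as in
\cite{RZ1}; the other one reverses the sign of the solution.}
The singular locus is arbitrary, and $\Sigma$ need not be of pure
dimension.

The proof in \cite{RZ2}, modelled on that in \cite{RZ1}, is the only
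earlier one known to us. It parametrises pieces of $\Sigma$ by products
$\cc\times U$, extends the closedness of a weighted pull-back of
$\omega$ across $\{0\}\times U$ by two extension lemmas quoted from
other works, proves a solution theorem for $L^1$-forms with compact
support in one variable, and identifies that solution with \eqref{S}.
The proof in Section~\ref{section:main} needs none of these four steps.
We fix a test form $\varphi$ and consider the scalar function
$$g(u)=\int_Mm_u^*\omega\wedge\varphi.$$
It is smooth on $\cc^*=\cc\setminus\{0\}$ however rough $\omega$ may be,
because the dilation can be moved onto $\varphi$. Cartan's formula gives
$\partial g/\partial\ub$, and the Cauchy--Pompeiu formula for
$u^\sigma g(u)$ at $u=1$ is then assertion (b). The origin contributes
only the integral of a bounded function over a shrinking circle.

The operator \eqref{S}, and with it the idea of a Cauchy integral with
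weight $u^\sigma$ along the orbits, is due to Ruppenthal and Zeron. Our
argument imitates the classical proof of the Poincar\'e lemma by
Cartan's formula for real dilations; see for instance
\cite[\S3.2]{CM}. Complex versions of Cartan's formula, such as
Lemma~\ref{cartan} below, are also well known; compare
\cite[\S2.3]{Kl} and \cite[\S31.3]{OV}. What we contribute is the
reduction of Theorem~\ref{main} to the single function $g$.

The proof uses so little about $\omega$ that it applies to $L^p$-forms
as well. In Section~\ref{section:Lp} we record the following by-product.

\begin{theorem}[\textbf{$L^p$-Estimates}]\label{thm:lp}
Let $\Sigma\subset\cc^n$ be a cone of pure dimension $d$, let
$1\leq q\leq d$ and $1\leq p\leq\infty$, and let $\sigma$ be an integer
such that
\begin{equation}\label{range}
a:=\sigma+q-2d/p\quad\hbox{satisfies}\quad-1<a<1;
\end{equation}
for example, $\sigma=\lfloor2d/p\rfloor-q$. If
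$\omega\in L^p_{0,q}(\Sigma)$ has support in the ball
$B_R=\{\|z\|<R\}$, then \eqref{S} converges absolutely almost everywhere
and
$$\|\opS^\sigma_q\omega\|_{L^p(\Sigma\cap B_R)}\,\leq\,
C\,R\,\|\omega\|_{L^p(\Sigma)},$$
with $C$ independent of $\omega$ and $R$. If moreover $\dbar\omega=0$ on
$M$, then $\omega=\dbar\opS^\sigma_q\omega$ on $M$.
\end{theorem}

Theorem~3 of \cite{RZ2} states an estimate of this kind for the least
integer $\sigma\geq(2d-2)/p+1-q$. That choice satisfies \eqref{range}
when $1<p\leq2$, but not always, and we claim nothing for it outside
\eqref{range}. An example at the end of Section~\ref{section:Lp} shows
that it can fail to give an $L^p$-solution.

\section{Proof of Main Theorem}\label{section:main}

For $u\in\cc^*$ the linear automorphism $m_u$ preserves $\Sigma$, so it
restricts to a biholomorphism of $M$. Consequently the vector field
$E=\sum_j\beta_jz_j\,\partial/\partial z_j$, which is the derivative of
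$m_u$ at $u=1$, is tangent to $M$. Let $\iota$ denote contraction with
the conjugate field $\overline{E}$. It is the antiderivation, linear
over functions, with $\iota\,dz_j=0$ and
$\iota\,d\overline{z_j}=\beta_j\overline{z_j}$. In particular
$\aleph_J=\iota\,d\overline{z_J}$.

\begin{lemma}[Cartan's formula]\label{cartan}
Let $\varphi$ be a smooth form on $M$, and put
$\varphi_u:=m_{1/u}^*\varphi$ for $u\in\cc^*$. Then
$$\ub\,\frac{\partial\varphi_u}{\partial\ub}
\,=\,-\dbar\iota\varphi_u-\iota\dbar\varphi_u.$$
\end{lemma}

\begin{proof}
The anticommutator $L=\dbar\iota+\iota\dbar$ of two antiderivations is a
derivation. It satisfies $Lh=\overline{E}h$ on functions,
$L\,dz_j=0$ and $L\,d\overline{z_j}=\beta_j\,d\overline{z_j}$. Hence the
derivation $\ub\,\partial/\partial\ub+L$ annihilates
$u^{-\beta_j}dz_j$ and $\ub^{\,-\beta_j}d\overline{z_j}$, and by the
chain rule also $h(u^{-\beta_1}z_1,\dots,u^{-\beta_n}z_n)$ for every
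smooth function $h$. Locally, $\varphi_u$ is a sum of products of such
factors.
\end{proof}

We also use the Cauchy--Pompeiu formula \cite[Theorem~1.2.1]{Ho} on an
annulus. If $G$ is smooth on $\cc^*$ and vanishes for large $|u|$, and
if $0<\varepsilon<1$, it reads
\begin{equation}\label{CP}
G(1)=\frac1{2\pi i}\int_{|u|>\varepsilon}\frac{\partial G}{\partial\ub}
\,\frac{du\wedge d\ub}{u-1}
-\frac1{2\pi i}\oint_{|u|=\varepsilon}\frac{G(u)\,du}{u-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) If $N\subset M$ is a Borel null set, then so is each $m_u^{-1}(N)$
with $u\neq0$. By Fubini's theorem, $\{u:m_u(z)\in N\}$ is then null for
almost every $z\in M$. Thus, changing the $f_J$ on a null set affects
the integrals in \eqref{S} only for a null set of points $z$, and we may
assume that the $f_J$ are bounded.

Let $A\subset\Sigma\setminus\{0\}$ be compact. We have $\beta_J\geq q$,
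and $\|m_u(z)\|\geq|u|\,\|z\|$ for $|u|\geq1$. As the $f_J$ have compact
support, there are constants $C$ and $\rho$ such that
\begin{equation}\label{bound}
\big|f_J(m_u(z))\,\ub^{\,\beta_J}\big|\,\leq\,
C\,|u|^q\,\mathbf{1}_{\{|u|\leq\rho\}}\qquad(z\in A,\ u\in\cc^*).
\end{equation}
For $z\in A$, the integrands in \eqref{S} are therefore dominated by
\begin{equation}\label{major}
C\,\frac{|u|^{\sigma+q-1}}{|u-1|}\,\mathbf{1}_{\{|u|\leq\rho\}},
\end{equation}
which is integrable on $\cc$ because $\sigma+q\geq0$. This proves (a).

\smallskip
(b) Since $m_u^*$ multiplies both $d\overline{z_J}$ and
$\aleph_J=\iota\,d\overline{z_J}$ by $\ub^{\,\beta_J}$, the functions
estimated in \eqref{bound} are the coefficients of $m_u^*\omega$, and
definition \eqref{S} says that
\begin{equation}\label{intrinsic}
\opS^\sigma_q\omega=\frac1{2\pi i}\int_{u\in\cc}m_u^*(\iota\omega)\,
\frac{u^\sigma\,du\wedge d\ub}{\ub\,(u-1)}\qquad\hbox{on }M.
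\end{equation}
In particular, the choice of the coefficients $f_J$ is immaterial.

Every $m_u$ preserves the union of the components of $M$ of a given
dimension. So we may assume that $M$ has pure dimension $d$, and that
$d\geq q$, as otherwise all $(0,q)$-forms are zero. Fix a smooth
$(d,d-q)$-form $\varphi$ with compact support in $M$. We have to show
that
\begin{equation}\label{goal}
\int_M\omega\wedge\varphi\,=\,
(-1)^q\int_M\opS^\sigma_q\omega\wedge\dbar\varphi.
\end{equation}
For $u\in\cc^*$ define
$$g(u):=\int_Mm_u^*\omega\wedge\varphi=\int_M\omega\wedge\varphi_u.$$
The first expression and \eqref{bound}, with $A=\supp\varphi$, show that
$u^\sigma g(u)$ is bounded and vanishes for large $|u|$. In the second
expression, $\varphi_u$ is smooth in $(u,z)$, and its support $m_u(A)$
stays in a compact subset of $M$ while $u$ stays in a compact subset of
$\cc^*$. Hence $g$ is smooth, and we may differentiate under the
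integral sign. By Lemma~\ref{cartan},
$$\ub\,\frac{\partial g}{\partial\ub}=
-\int_M\omega\wedge\dbar(\iota\varphi_u)
-\int_M\omega\wedge\iota\dbar\varphi_u.$$
The first integral is zero, because $\dbar\omega=0$ and
$\iota\varphi_u$ is a test form on $M$. As to the second, the form
$\omega\wedge\dbar\varphi_u$ has bidegree $(d,d+1)$ and so vanishes.
Contracting it gives
$0=\iota\omega\wedge\dbar\varphi_u+(-1)^q\omega\wedge\iota\dbar\varphi_u$.
Therefore
\begin{equation}\label{dg}
\ub\,\frac{\partial g}{\partial\ub}
=(-1)^q\int_M\iota\omega\wedge\dbar\varphi_u
=(-1)^q\int_Mm_u^*(\iota\omega)\wedge\dbar\varphi.
\end{equation}

Now apply \eqref{CP} to $G(u)=u^\sigma g(u)$ and let
$\varepsilon\to0$. The integral over the circle is $O(\varepsilon)$
because $G$ is bounded, so \eqref{dg} yields
$$g(1)=\frac{(-1)^q}{2\pi i}\int_{u\in\cc}
\bigg(\int_Mm_u^*(\iota\omega)\wedge\dbar\varphi\bigg)
\frac{u^\sigma\,du\wedge d\ub}{\ub\,(u-1)}.$$
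The double integral converges absolutely by \eqref{major}. This
justifies the passage to the limit and allows us to exchange the two
integrations. In view of \eqref{intrinsic}, the result is \eqref{goal}.
\end{proof}

\section{$L^p$-Estimates}\label{section:Lp}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
On a cone of pure dimension $d$, the map $z\mapsto uz$ multiplies
volumes by $|u|^{2d}$. Hence
\begin{equation}\label{scale}
\|f_J\circ m_u\|_{L^p(\Sigma)}=|u|^{-2d/p}\,\|f_J\|_{L^p(\Sigma)}.
\end{equation}
Moreover $\beta_J=q$ and $|\aleph_J|\leq C\|z\|$, and $f_J(uz)=0$ unless
$\|z\|<R/|u|$. Take the $J$-th term of \eqref{S} with absolute values
under the integral sign. For every $r>0$, Minkowski's integral
inequality bounds its norm in $L^p(\Sigma\cap B_r)$ by
\begin{equation}\label{mink}
C\,\|f_J\|_{L^p(\Sigma)}\int_\cc\min\Big\{r,\frac R{|u|}\Big\}\,
\frac{|u|^{a-1}}{|u-1|}\,dV_\cc(u).
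\end{equation}
The integrand is $O(|u|^{a-1})$ at $0$ and $O(|u|^{a-3})$ at infinity,
so the integral is finite by \eqref{range}. Thus \eqref{S} converges
absolutely almost everywhere, and \eqref{intrinsic} holds. We may then
choose coefficients with $|f_J|\leq C|\omega|$, and the case $r=R$ gives
the stated estimate.

Suppose that $\dbar\omega=0$, and define $g$ as in
Section~\ref{section:main}. It still vanishes for large $|u|$. Its
smoothness and \eqref{dg} required only that $\omega$ be locally
integrable. H\"older's inequality and \eqref{scale} give
$|u^\sigma g(u)|\leq C|u|^a$, so the integral over the circle in
\eqref{CP} is $O(\varepsilon^{1+a})$ and again tends to zero. The final
double integral converges absolutely by \eqref{mink}, with $r$ so large
that $\supp\varphi\subset B_r$. Hence \eqref{goal} holds.
\end{proof}

We end with the example announced in the Introduction. Let $\Sigma$ be
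the plane $\cc^2\times\{0\}\subset\cc^3$, and take $q=d=2$ and $p=4$.
The least integer $\sigma\geq(2d-2)/p+1-q$ is $\sigma=0$, for which
$a=1$. Let $\omega$ be $z_1^2\,d\overline{z_1}\wedge d\overline{z_2}$
on $B_1$ and zero elsewhere; it is $\dbar$-closed for reasons of degree.
For $0<\|z\|<1$, the Cauchy--Pompeiu formula for the function
$\frac12(|u|^4-\|z\|^{-4})$ on the disc $|u|<1/\|z\|$ gives
$$\opS^0_2\omega(z)=\frac{z_1^2}{2}\Big(1-\frac1{\|z\|^4}\Big)
\big(\overline{z_1}\,d\overline{z_2}-\overline{z_2}\,d\overline{z_1}\big).$$
The singular part of this form has coefficients homogeneous of degree
$-1$, so it is not in $L^4$ near the origin of $\cc^2$. Thus the
condition $a<1$ cannot be dropped from Theorem~\ref{thm:lp}. The
exponent allowed by \eqref{range} in this case is $\sigma=-1$.

\end{document}
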